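# All Non-Deterministic Functions as Typed Processes, Fully Abstractly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paulus, Nantes-Sobrinho and Pérez correctly encoded the *well-formed* expressions of the resource calculus $\lambda^{↯}_\oplus$ into the session calculus $\mathsf s\pi$, and left full abstraction open. We remove the well-formedness hypothesis and obtain full abstraction, without extending $\mathsf s\pi$. For each $n$ we give a correct encoding of *all* closed expressions into processes of a single session type. It preserves and reflects the contextual preorder on expressions of size less than $n/2$. The index is necessary: no fixed session type supports full abstraction for all terms. We also show that the original encoding is not fully abstract, and that the contextual preorder of $\lambda^{↯}_\oplus$ is decidable.

## Introduction

Following Milner's interpretation of functions as processes [13], Paulus, Nantes-Sobrinho and Pérez [16] related two calculi with non-determinism and failure. In the source calculus $\lambda^{↯}_\oplus$, a function consumes a bag of resources and fails if the bag has the wrong size. The target calculus $\mathsf s\pi$, due to Caires and Pérez [5], has sessions that may be unavailable, typed by linear logic. The main result of [16] is an encoding with type preservation, operational completeness, operational soundness, and success sensitiveness.

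That result has two limits. First, it concerns only *well-formed* expressions, in which all resources in a bag have the same type. This excludes
$$(\lambda x.\,x⟅x⟆)\,⟅\lambda y.y,\ \lambda y.\lambda z.z⟆,$$
although one of its two computations returns $\lambda y.\lambda z.z$. Second, it does not say whether equivalent functions become equivalent processes; [16] lists this question of *full abstraction* as open. The later extensions [17, 9, 10, 15] also assume well-formedness and, to our knowledge, none proves full abstraction.

**Contributions.**

1. **A correct encoding without well-formedness** (Theorem 5.9). For every $n$, each closed expression becomes a well-typed process $[\![\mathbb M]\!]^n_u\vdash u:U_n$, and all four correctness criteria hold.
2. **Full abstraction** (Theorem 6.4). For expressions of size at most $m$ and any $n>2m$, the source and target contextual preorders coincide. Both coincide with inclusion of denotations and with a decidable order on normal forms.
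3. **Two negative results** (Propositions 6.5 and 6.6). The encoding of [16] is not fully abstract, and neither is any encoding of all terms into one session type.

Our encoding makes its non-deterministic choices at top level. Proposition 6.7 gives a homomorphic, well-typed variant with the same denotation.

**Organization.** §1 explains the ideas. §2–§4 present the source, intermediate, and target calculi. §5 defines the encoding and proves it correct, and §6 treats full abstraction. §7 and §8 discuss related work and conclude.

## 1 Overview of Key Ideas

**Choosing first.** Once we fix which resource goes to which variable occurrence, a term becomes affine, and affine terms always have simple types. Different choices need different types. We therefore put each choice in its own summand and hide its type behind a restriction.

**An adapter.** All summands must offer the same external type. We connect each to an adapter that performs a bounded $\eta$-expansion and cancels everything beyond the bound. The adapter does not depend on the term. By permuting and discarding resources non-deterministically, it also hides what source contexts cannot observe.

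**Separation.** A bag too large for any abstraction in a term can be forwarded by that term but never opened. A context can use such bags to pass continuations through the term and so inspect its whole normal form. This test survives an adapter whose bound is linear in the size of the term.

## 2 $\lambda^{↯}_\oplus$: The Source Calculus

We recall the calculus of [16], with its success constant:
$$M::=x\mid\lambda x.M\mid M\,B\mid M\langle\!\langle B/x\rangle\!\rangle\mid\mathtt{fail}^{\tilde x}\mid\checkmark .$$
A bag $B$ is a finite multiset of terms, and $\mathtt 1$ is the empty bag. The entries of the multiset $\tilde x$ count as free occurrences. An *expression* $\mathbb M$ is a non-empty finite sum of terms. It is *pure* if it contains no $\checkmark$, so pure expressions form the calculus proper. Its *size* is the largest number of syntax nodes in a summand, counting superscript entries.

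The substitution $M\langle\!\langle B/x\rangle\!\rangle$ is *matched* if $x$ occurs exactly $|B|$ times in $M$. Its *head* is that of $M$ if it is matched, and $\mathtt{fail}^\emptyset$ otherwise. The head of $M\,B$ is that of $M$, and any other term is its own head. The reduction rules are:

- **Beta.** $(\lambda x.M)B\to M\langle\!\langle B/x\rangle\!\rangle$.
- **Fetch.** A matched $M\langle\!\langle B/x\rangle\!\rangle$ with head $x$ reduces to $\sum_{N\in B}M\{\!|N/x|\!\}\langle\!\langle B\setminus N/x\rangle\!\rangle$, where only the head occurrence is replaced.
- **Failure.** An unmatched substitution, a term $\mathtt{fail}^{\tilde x}B$, and a term $\mathtt{fail}^{\tilde x}\langle\!\langle B/z\rangle\!\rangle$ with $B\neq\mathtt 1$ each reduce to $|B|!$ copies of $\mathtt{fail}^{\tilde y}$. Here $\tilde y$ collects the free occurrences of the redex.

We reduce modulo the equivalence $\equiv_\lambda$ of [16], generated by
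$$M\langle\!\langle\mathtt 1/x\rangle\!\rangle\equiv_\lambda M,\qquad (MA)\langle\!\langle B/x\rangle\!\rangle\equiv_\lambda(M\langle\!\langle B/x\rangle\!\rangle)A,$$
$$M\langle\!\langle A/y\rangle\!\rangle\langle\!\langle B/x\rangle\!\rangle\equiv_\lambda M\langle\!\langle B/x\rangle\!\rangle\langle\!\langle A/y\rangle\!\rangle,$$
whenever no variable is freed or captured. Without it, $(\lambda x.\lambda y.\checkmark)\,\mathtt 1\,\mathtt 1$ would be stuck after one step. Both relations are closed under sums and the contexts $[\cdot]B$ and $[\cdot]\langle\!\langle B/x\rangle\!\rangle$. The positions reached through these contexts form the *spine*.

**Definition 2.1 (Contextual preorder).** Write $\mathbb M{\Downarrow}$ if some reduct of $\mathbb M$ has a summand with head $\checkmark$. For closed expressions, $\mathbb M\lesssim\mathbb N$ means that $C[\mathbb M]{\Downarrow}$ implies $C[\mathbb N]{\Downarrow}$ for every closed one-hole context $C$. Contexts may contain $\checkmark$ and act summand by summand.

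## 3 A Rigid Resource Calculus

### 3.1 Syntax and Reduction

*Rigid terms* use lists instead of bags:
$$t,s::=x\mid\lambda\tilde x.t\mid t\langle\tilde s\rangle\mid t\langle\!\langle\tilde s/\tilde x\rangle\!\rangle\mid\mathtt{fail}^X\mid\checkmark\mid\mathtt{run}\,t .$$
They are *affine*: each variable occurs at most once. The term $\mathtt{run}\,t$ discards its arguments and evaluates $t$.

The finite set $\mathrm{Rig}(\mathbb M)$ is obtained from the summands of a closed $\mathbb M$ as follows. Give every variable occurrence a fresh name, let each binder list the names of its occurrences in any order, and list each bag in any order.

A term is *plain* if it has no explicit substitutions and all its superscripts are empty. The plain term $t^\circ$ arises from $t$ by emptying superscripts and replacing each $s\langle\!\langle\tilde s/\tilde x\rangle\!\rangle$ with $(\lambda\tilde x.s)\langle\tilde s\rangle$. A plain term is *pure* if it contains neither $\checkmark$ nor $\mathtt{run}$. In the rest of §3, terms are plain.

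A *stack* ($S$, $\vec s$, $\vec y$) is a sequence of lists. Its *shape* is the sequence of their lengths, and its positions are called *slots*. We write $t\,S$ and $\lambda\vec y.t$ for iterated application and abstraction. The letter $\pi$ denotes a permutation of slots within each list. A *reordering* $t'\sim t$ permutes binder lists and argument lists anywhere in $t$.

*Head reduction* is the deterministic, terminating relation
$$(\lambda\tilde x.t)\langle\tilde s\rangle\,S\ \triangleright\ t\{\tilde s/\tilde x\}\,S\quad(|\tilde x|=|\tilde s|),\qquad\qquad(\mathtt{run}\,t)\,S\ \triangleright\ t .$$
We write $t{\Downarrow}$ if $t\triangleright^*\checkmark S$. An irreducible term other than $xS$ or $\checkmark S$ is *stuck*.

We *normalize* pure terms by three rules, applied anywhere: contract a redex with equal lengths, replace a redex with unequal lengths by $\mathtt{fail}$, and replace $\mathtt{fail}\langle\tilde s\rangle$ by $\mathtt{fail}$. A normal form is either *void*, that is $\lambda\vec y.\mathtt{fail}$, or is $\lambda\vec y.x\,\vec q$ with $\vec q$ normal.

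Let $\mathrm{NF}(\mathbb M)$ be the set of normal forms of the terms $t^\circ$ with $t\in\mathrm{Rig}(\mathbb M)$. If $\mathbb M$ has size at most $m$, these are *$m$-bounded*: their numbers of abstractions, applications and variable occurrences, and all their list lengths, are at most $m$.

**Lemma 3.1 (Lifting).** If $t$ reduces to $s$ by head or normalization steps and $s\sim s'$, then some $t'\sim t$ reduces in the same way to $s'$. In particular, $\mathrm{NF}(\mathbb M)$ is closed under $\sim$.

*Proof.* No step duplicates a subterm, so distinct lists of $s$ descend from distinct lists of $t$. The lists consumed by the steps have no descendants. Reorder the ancestors. ∎

### 3.2 Approximation

**Definition 3.2.** For $\mathtt{run}$-free $t$, the relation $p\sqsubseteq t$ is generated by:

1. $x\sqsubseteq x$, $\ \checkmark\sqsubseteq\checkmark$, and $\mathtt{fail}\sqsubseteq t$;
2. $\lambda\tilde x.p\sqsubseteq\lambda(\pi\tilde x).t$ if $p\sqsubseteq t$;
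3. $p\langle\tilde q\rangle\sqsubseteq t\langle\pi\tilde s\rangle$ if $p\sqsubseteq t$ and $\tilde q\sqsubseteq\tilde s$ entrywise;
4. $\mathtt{run}\,p\sqsubseteq t$ if $p\sqsubseteq t$;
5. $\lambda\tilde x.p\sqsubseteq t$ if $p\sqsubseteq t\langle\tilde x\rangle$ and no variable of $\tilde x$ is free in $t$.

By induction, $\sqsubseteq$ is reflexive on $\mathtt{run}$-free terms and is preserved by substituting related terms for a variable. It is decidable, since premises have smaller left-hand sides.

**Lemma 3.3 (Simulation).** Let $p\sqsubseteq t$ and $p\triangleright^*hS$, where $h$ is a variable or $\checkmark$. Then some reordering of $t$ head-reduces to $hS'S''$ with $S\sqsubseteq S'$ entrywise.

*Proof.* By Lemma 3.1 we may interleave reorderings with head steps. We prove the claim for $pS_0$ and $tS_0'$, where $S_0\sqsubseteq S_0'$. The induction is on the number of steps and then on the derivation of $p\sqsubseteq t$.

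Rule 1 is immediate. For rule 3, undo $\pi$ and move the argument lists to the stacks. For rule 2, undo $\pi$, take one step on each side, and use substitutivity.

For rule 4, $(\mathtt{run}\,p_0)S_0\triangleright p_0$. Apply the hypothesis with empty stacks. Since $t$ is $\mathtt{run}$-free, its steps remain possible with $S_0'$ appended.

For rule 5, the first step consumes a list $\tilde q\sqsubseteq\tilde s$, and $p_0\{\tilde q/\tilde x\}\sqsubseteq t\langle\tilde s\rangle$. The hypothesis applies. ∎

**Definition 3.4 (Expanders).** An *expander* is a finite tree: either $0$ or a triple $e=(\kappa,\pi,\vec f)$, where $\kappa$ is a shape and $\vec f$ assigns an expander to each slot. It acts on terms by
$$0(t)=\mathtt{fail},\qquad e(t)=\lambda\vec y.\,\mathtt{run}\big(t\ \pi\vec f(\vec y)\big),$$
where $\vec y$ is fresh of shape $\kappa$ and $\vec f$ acts slotwise.

The finite set $E_n$ consists of the expanders with at most $n$ nested triples whose shapes have at most $n$ entries, each at most $n$. Let $E_n^+=E_n\setminus\{0\}$.

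Rules 1, 3, 4 and 5 give, by induction on $e$,
$$p\sqsubseteq t\ \Longrightarrow\ e(p)\sqsubseteq t.\tag{1}$$

### 3.3 Separation

**Proposition 3.5 (Separation).** Let $p$ be a closed, pure, non-void, $m$-bounded normal form. There are a closed stack $T$ and an expander $e\in E^+_{2m+1}$ containing only identity permutations such that:

- (a) $T$ is the plain form of a rigid version of a sequence of source bags;
- (b) $e(p)\,T{\Downarrow}$;
- (c) if $t$ is a closed, pure, $m$-bounded normal form and some reordering of $t\,T$ succeeds, then $p\sqsubseteq t$.

*Proof.* The *nodes* of $p$ are $p$ itself and, recursively, the non-void arguments of nodes, which we call their *children*. Number the nodes in preorder as $p_i=\lambda\vec y_i.x_i\,\vec q_i$, for $1\le i\le r\le m$. By affinity the $x_i$ are distinct.

We define closed terms $H_i$. Let $\sigma$ map each $x_i$ to $H_i$ and every other bound variable of $p$ to $\mathtt{fail}$. Put
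$$\begin{aligned}
\mathrm{call}_i(s,k)&=s\ (\vec y_i\sigma)\ \langle k,\mathtt{fail},\dots,\mathtt{fail}\rangle,\\
H_i&=\lambda\vec z.\,\lambda(k,\tilde w).\ \mathrm{call}_{c_1}\big(z_{c_1},\dots\mathrm{call}_{c_l}(z_{c_l},k)\dots\big)\ \langle\mathtt{fail}\rangle .
\end{aligned}$$
The two lists beginning with $k$, called *tags*, have length $m+i$. The stack $\vec z$ has the shape of $\vec q_i$. The children of node $i$ are $c_1,\dots,c_l$, and $z_c$ occupies the slot of child $c$. If $l=0$, the body is $k\langle\mathtt{fail}\rangle$. The definition is well founded, because $H_i$ mentions $H_j$ only for $j>i$. Define $T$ by $s\,T=\mathrm{call}_1(s,\checkmark)$.

(a) Put the unused variables of each $H_i$ in the superscript of its last $\mathtt{fail}$. Then merge the variables of each binder list into one.

(b) Let $\iota$ be the expander of empty shape, so that $\iota(k)=\mathtt{run}\,k$. We define expanders $e_i$ and $f_i$ with identity permutations.

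- The shape of $e_i$ is that of $\vec y_i$ followed by $m+i$. A slot holding $x_j$ carries $f_j$.
- The shape of $f_i$ is that of $\vec q_i$ followed by $m+i$. The slot of child $c$ carries $e_c$.

In both, the first slot of the tag carries $\iota$ and all remaining slots carry $0$. Here $j\ge i$ and $c>i$. By descending induction, $f_i$ and $e_i$ have depths at most $2(r-i)+2$ and $2(r-i)+3$. Hence $e=e_1$ belongs to $E^+_{2m+1}$.

Let $\sigma'$ be $\sigma$ with $f_j(H_j)$ in place of $H_j$. We show by descending induction that $\mathrm{call}_i(e_i(p_i\sigma'),k)\,S\triangleright^*k$ for closed $k$ and $S$. Indeed,
$$\begin{aligned}
\mathrm{call}_i(e_i(p_i\sigma'),k)\,S
&\ \triangleright^*\ (p_i\sigma')\,(\vec y_i\sigma')\,\langle\mathtt{run}\,k,\dots\rangle\\
&\ \triangleright^*\ f_i(H_i)\,(\vec q_i\sigma')\,\langle\mathtt{run}\,k,\dots\rangle\\
&\ \triangleright^*\ \mathrm{call}_{c_1}\big(e_{c_1}(p_{c_1}\sigma'),\dots\mathrm{call}_{c_l}(e_{c_l}(p_{c_l}\sigma'),\mathtt{run}\,\mathtt{run}\,k)\dots\big)\langle\mathtt{fail}\rangle\\
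&\ \triangleright^*\ k .
\end{aligned}$$
Take $i=1$ and $k=\checkmark$.

(c) A run of a reordered term can be read as a run of the original term in which each step pairs variables with arguments in any order. Call such runs *liberal*. We prove the following by descending induction on $i$.

> Let $t_i$ be a pure normal form with lists of length at most $m$, whose free variables are bound in $p$ strictly above node $i$. Let $k,S$ be closed. If $\mathrm{call}_i(t_i\sigma,k)\,S$ has a successful liberal run, then $p_i\sqsubseteq t_i$, and $k\,S'$ has a successful liberal run for some closed $S'$.

A void $t_i$ cannot succeed, so $t_i=\lambda\vec w.h\,\vec s$. No list of $\vec w$ can consume the tag. Hence $\vec y_i=\vec y\,'\vec y\,''$, where $\vec y\,'$ has the shape of $\vec w$. Rename $\vec w$ to a permutation of $\vec y\,'$ so that, in the run, each $y$ receives $y\sigma$. The run reaches
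$$(h\ \vec s\ \vec y\,'')\sigma\ \langle k,\mathtt{fail},\dots\rangle\ S .$$
Success forces $h\sigma=H_j$ for some $j$. The first binder list of $H_j$ longer than $m$ has length $m+j$. The first argument list longer than $m$ has length $m+i$. Therefore $j=i$, so $h=x_i$, and $\vec s\,\vec y\,''$ has the shape of $\vec q_i$.

Let $t_c$ be the entry of $\vec s\,\vec y\,''$ that the run pairs with $z_c$. The run continues with
$$\mathrm{call}_{c_1}\big(t_{c_1}\sigma,\dots\mathrm{call}_{c_l}(t_{c_l}\sigma,k')\dots\big)\langle\mathtt{fail}\rangle,\qquad k'\in\{k,\mathtt{fail}\}.$$
Successive uses of the hypothesis give $p_c\sqsubseteq t_c$ for each child, and a successful run of some $k'S'$. Thus $k'=k$.

The other entries of $\vec q_i$ are void, so by rules 1 and 5 they lie below every term. Rule 3 gives $x_i\vec q_i\sqsubseteq x_i\vec s\,\vec y\,''$, and rules 5 and 2 give $p_i\sqsubseteq t_i$. The case $i=1$ is (c). ∎

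## 4 $\mathsf s\pi$: The Session-Typed Target Calculus

### 4.1 Syntax, Semantics, and Types

We use the fragment of [5] employed in [16]. Session types are $\mathbf 1,\ \bot,\ A\otimes B,\ A⅋B,\ \&A,\ \oplus A$, listed in dual pairs; $\overline A$ is the dual of $A$. Processes and their linear typing rules are:

| Process and typing | Premises |
|---|---|
| $\mathbf 0\vdash\cdot$ and $\checkmark\vdash\cdot$ | |
| $[x\leftrightarrow y]\vdash x:A,\ y:\overline A$ | |
| $x.\overline{\mathtt{close}}\vdash x:\mathbf 1$ and $x.\overline{\mathtt{none}}\vdash x:\&A$ | |
| $x.\mathtt{close};P\vdash\Delta,x:\bot$ | $P\vdash\Delta$ |
| $P\mid Q\vdash\Delta,\Delta'$ | $P\vdash\Delta$ and $Q\vdash\Delta'$ |
| $(\nu x)(P\mid Q)\vdash\Delta,\Delta'$ | $P\vdash\Delta,x:A$ and $Q\vdash\Delta',x:\overline A$ |
| $\overline x(y).(P\mid Q)\vdash\Delta,\Delta',x:A\otimes B$ | $P\vdash\Delta,y:A$ and $Q\vdash\Delta',x:B$ |
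| $x(y).P\vdash\Delta,x:A⅋B$ | $P\vdash\Delta,y:A,x:B$ |
| $x.\overline{\mathtt{some}};P\vdash\Delta,x:\&A$ | $P\vdash\Delta,x:A$ |
| $x.\mathtt{some}_{\tilde w};P\vdash\tilde w:\&\Delta,\ x:\oplus A$ | $P\vdash\tilde w:\&\Delta,\ x:A$ |
| $P\oplus Q\vdash\&\Delta$ | $P\vdash\&\Delta$ and $Q\vdash\&\Delta$ |

Here $\&\Delta$ means that every type begins with $\&$. We call $x.\mathtt{some}_{\tilde w};P$ a *box* and usually omit $\tilde w$, which lists the other free names of $P$. We write $\mathrm{none}(X)$ for the parallel composition of the processes $x.\overline{\mathtt{none}}$ with $x\in X$. Reduction is generated by
$$\begin{gathered}
\overline x(y).Q\mid x(y).P\to(\nu y)(Q\mid P),\qquad(\nu x)([x\leftrightarrow y]\mid P)\to P\{y/x\},\\
x.\overline{\mathtt{close}}\mid x.\mathtt{close};P\to P,\qquad x.\overline{\mathtt{some}};P\mid x.\mathtt{some}_{\tilde w};Q\to P\mid Q,\\
x.\overline{\mathtt{none}}\mid x.\mathtt{some}_{\tilde w};Q\to\mathrm{none}(\tilde w),
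\end{gathered}$$
closed under $\mid$, $\nu$, $\oplus$ and structural congruence. The latter comprises the usual laws for $\mid$, $\nu$ and forwarders, associativity and commutativity of $\oplus$, and
$$\mathbf 0\oplus\mathbf 0\equiv\mathbf 0,\qquad(\nu x)(P\mid(Q\oplus R))\equiv(\nu x)(P\mid Q)\oplus(\nu x)(P\mid R).$$
Taking $x$ fresh and $Q=R=\mathbf 0$ yields $P\equiv P\oplus P$. We identify congruent processes. We use type preservation from [5]: if $P\vdash\Delta$ and $P\to Q$, then $Q\vdash\Delta$.

A *branch* of $P$ is obtained by resolving its unguarded choices. A process is the sum of its branches and reduces branchwise. Branches of typed processes are typed.

A typed $\oplus$-free process has a unique normal form. Indeed, each step decreases the total number of prefixes, forwarders and listed dependencies. Moreover, by linearity, two redexes are disjoint unless they share a forwarder, in which case their results are congruent.

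**Definition 4.1.** Write $P{\Downarrow}$ if some reduct of $P$ contains an unguarded $\checkmark$. For $P,Q\vdash u:A$, let $P\lesssim_\pi Q$ mean that $\mathcal C[P]{\Downarrow}$ implies $\mathcal C[Q]{\Downarrow}$ for every one-hole context $\mathcal C$ that has the empty typing when its hole has typing $u:A$.

### 4.2 Denotations

We use the relational semantics of linear logic (cf. [1]), with a bit that records success. *Points* are $a::=*\mid(a,a)\mid\mathsf n\mid\mathsf s\,a$. The denotation $\mathcal D(P)$ is a set of pairs $(\rho,b)$, where $\rho$ maps names to points and $b\in\{0,1\}$. Membership is defined as follows.

- For $\mathbf 0$ we require $b=0$, and for $\checkmark$ we require $b=1$.
- For $[x\leftrightarrow y]$, $x.\overline{\mathtt{close}}$ and $x.\overline{\mathtt{none}}$ we require $b=0$ and, respectively, $\rho x=\rho y$, $\rho x=*$ and $\rho x=\mathsf n$.
- For $x.\mathtt{close};P$ we require $\rho x=*$ and $(\rho,b)\in\mathcal D(P)$.
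- For $x(y).P$ and $\overline x(y).P$ we require $\rho x=(a,a')$ and $(\rho[y\mapsto a,x\mapsto a'],b)\in\mathcal D(P)$.
- For $x.\overline{\mathtt{some}};P$ we require $\rho x=\mathsf s\,a$ and $(\rho[x\mapsto a],b)\in\mathcal D(P)$.
- A box $x.\mathtt{some}_{\tilde w};P$ has the same pairs as $x.\overline{\mathtt{some}};P$, together with all $(\rho,0)$ that send $x$ and $\tilde w$ to $\mathsf n$.
- $\mathcal D(P\mid Q)$ consists of the pairs $(\rho,b\vee b')$ with $(\rho,b)\in\mathcal D(P)$ and $(\rho,b')\in\mathcal D(Q)$.
- Restriction quantifies existentially over $\rho x$, and $\oplus$ is union.

Every constructor preserves non-empty unions in each argument. Write $P\simeq Q$ if $\mathcal D(P)=\mathcal D(Q)$. Reduction of typed processes preserves $\mathcal D$. This is immediate for each of the five rules, because the subject of a redex is restricted and occurs nowhere else.

**Lemma 4.2 (Adequacy).** If $P\vdash\cdot$, then $P{\Downarrow}$ iff $\mathcal D(P)$ contains a pair with bit $1$. Hence $\mathcal D(P)\subseteq\mathcal D(Q)$ implies $P\lesssim_\pi Q$, for $P,Q\vdash u:A$.

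*Proof.* We use induction on size, and it suffices to treat a branch. By typing, its parallel components, joined by restricted names, form a forest.

Any forwarder among them can be eliminated. If there is none, let each component that begins with an action point along the subject of that action. If such components exist, some edge of the forest is chosen by both its ends, and duality gives a redex.

So there are two cases. If $P$ consists only of $\mathbf 0$ and $\checkmark$, the claim is clear. Otherwise $P$ has a redex. Contracting any redex gives a smaller typed process with the same denotation, and $P$ succeeds iff one of these does.

The second assertion follows because contexts act monotonically on denotations. ∎

## 5 A Correct Encoding

### 5.1 The Translation

Abstractions and applications compare the lengths of their lists one entry at a time. Each side announces $1$ ("another entry") or $0$ ("end"), using these abbreviations:
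$$x!P=x.\overline{\mathtt{some}};x.\mathtt{some};P,\qquad x?P=x.\mathtt{some};x.\overline{\mathtt{some}};P,\qquad\mathrm{drop}_x=x.\mathtt{some};x.\overline{\mathtt{none}},$$
$$\begin{aligned}
\mathrm{Sel}^1_vP&=v!\,v(a).(a.\overline{\mathtt{none}}\mid v!P),&\mathrm{Acc}^1_vQ&=v?\,\overline v(a).(\mathrm{drop}_a\mid v?Q),\\
\mathrm{Sel}^0_vP&=v!\,v(a).(a!P\{a/v\}\mid v.\overline{\mathtt{none}}),&\mathrm{Acc}^0_vQ&=v?\,\overline v(a).(a?Q\{a/v\}\mid\mathrm{drop}_v).
\end{aligned}$$
Running the four combinations shows that
$$(\nu v)(\mathrm{Sel}^i_vP\mid\mathrm{Acc}^j_vQ)\to^+\begin{cases}(\nu v)(P\mid Q)&\text{if }i=j,\\ \mathrm{none}(\mathrm{fn}(P,Q)\setminus v)&\text{if }i\ne j.\end{cases}\tag{2}$$

**Definition 5.1 (Rigid terms as processes).** Write $x{:=}s$ for $x.\mathtt{some};\lfloor s\rfloor_x$, and let
$$\begin{aligned}
\mathrm{Abs}_v(\varepsilon;P)&=\mathrm{Sel}^0_vP,&\mathrm{Abs}_v(x\tilde x;P)&=\mathrm{Sel}^1_v\,v(x).\mathrm{Abs}_v(\tilde x;P),\\
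\mathrm{Arg}_v(\varepsilon;Q)&=\mathrm{Acc}^0_vQ,&\mathrm{Arg}_v(s\tilde s;Q)&=\mathrm{Acc}^1_v\,\overline v(x).(x{:=}s\mid\mathrm{Arg}_v(\tilde s;Q)),\\
\mathrm{Stk}_v(\varepsilon)&=\mathrm{drop}_v,&\mathrm{Stk}_v(\langle\tilde s\rangle S)&=\mathrm{Arg}_v(\tilde s;\mathrm{Stk}_v(S)).
\end{aligned}$$
The translation is
$$\begin{aligned}
\lfloor x\rfloor_u&=x.\overline{\mathtt{some}};[x\leftrightarrow u],\\
\lfloor\mathtt{fail}^X\rfloor_u&=\mathrm{none}(u,X),\\
\lfloor\checkmark\rfloor_u&=\checkmark\mid\mathrm{none}(u),\\
\lfloor\mathtt{run}\,t\rfloor_u&=\mathrm{none}(u)\mid(\nu v)(\lfloor t\rfloor_v\mid\mathrm{drop}_v),\\
\lfloor\lambda\tilde x.t\rfloor_u&=\mathrm{Abs}_u\big(\tilde x;\lfloor t\rfloor_u\mid\mathrm{none}(\tilde x\setminus\mathrm{fv}(t))\big),\\
\lfloor t\langle\tilde s\rangle\rfloor_u&=(\nu v)\big(\lfloor t\rfloor_v\mid\mathrm{Arg}_v(\tilde s;[v\leftrightarrow u])\big),\\
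\lfloor t\langle\!\langle\tilde s/\tilde x\rangle\!\rangle\rfloor_u&=(\nu\tilde x)\big(\lfloor t\rfloor_u\mid\mathrm{none}(\tilde x\setminus\mathrm{fv}(t))\mid\textstyle\prod_ix_i{:=}s_i\big)\quad\text{if }|\tilde s|=|\tilde x|.
\end{aligned}$$
An unmatched substitution with free variables $X$ is translated as $\mathtt{fail}^X$.

Fix $n\ge1$. For each shape $\kappa$ allowed in $E_n$, fix a stack $\vec y^{\,\kappa}$ of fresh variables. Let $y_1,\dots,y_r$ enumerate the variables of all these stacks.

**Definition 5.2 (The encoding).** For $e=(\kappa,\pi,\vec f)\in E_n^+$, the *adapter* is
$$F_e=u.\overline{\mathtt{some}};u(y_1).\cdots u(y_r).u.\mathtt{close};\big(\mathrm{Stk}_v(\pi\vec f(\vec y^{\,\kappa}))\mid\mathrm{none}(Y)\big),$$
where $Y$ contains the $y_i$ not free in the stack. For closed $\mathbb M$, put
$$[\![\mathbb M]\!]^n_u=\bigoplus_{t\in\mathrm{Rig}(\mathbb M)}\ \bigoplus_{e\in E_n^+}(\nu v)(\lfloor t\rfloor_v\mid F_e).$$

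### 5.2 Typability

Let $\Diamond A=\&{\oplus}A$. *Tree types* are the session types built from a leaf $o$ and a ternary node:
$$o=\Diamond\mathbf 1,\qquad(A_0,A_1,A_2)=\Diamond\big(\Diamond A_0\ ⅋\ \Diamond(\&\overline{A_1}\ ⅋\ A_2)\big).$$
An *arrow from $\varepsilon$ to $B$* is any tree $(B,A_1,A_2)$. An *arrow from $A\tilde A$ to $B$* is any tree $(A_0,A,C)$ where $C$ is an arrow from $\tilde A$ to $B$. Given tree types for the variables, we assign tree types to rigid terms:

- If $t:B$ when $\tilde x:\tilde A$, then $\lambda\tilde x.t$ has every arrow from $\tilde A$ to $B$.
- If $t$ has an arrow from $\tilde A$ to $B$ and $\tilde s:\tilde A$, then $t\langle\tilde s\rangle:B$.
- A matched substitution is typed as the corresponding redex.
- Failures, $\checkmark$, and unmatched substitutions have every type. So does $\mathtt{run}\,t$, provided $t$ has some type.

**Lemma 5.3.** If $t:A$ under the assignment $\Gamma$, then $\lfloor t\rfloor_u\vdash(x:\&\overline{\Gamma(x)})_{x\in\mathrm{fv}(t)},\ u:A$.

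*Proof.* Let $G=\Diamond(\Diamond G_0⅋\Diamond G_1)$. The rules of §4 give two implications:

- $P\vdash\&\Delta,v:G_i$ implies $\mathrm{Sel}^i_vP\vdash\&\Delta,v:G$;
- $Q\vdash\&\Delta,v:\overline{G_i}$ implies $\mathrm{Acc}^i_vQ\vdash\&\Delta,v:\overline G$.

The type $G_{1-i}$ is arbitrary, because $x.\overline{\mathtt{none}}\vdash x:\Diamond B$ and $\mathrm{drop}_x\vdash x:\overline{\Diamond B}$ for every $B$.

Now use induction on $t$. Every tree type begins with $\&$, so the side condition on boxes holds. Affinity gives the disjointness needed for cuts and outputs. ∎

The next result adapts Hindley's theorem on affine terms [11].

**Proposition 5.4.** Every rigid term has a type, under some assignment.

*Proof.* A typing of $t^\circ$ gives one of $t$, so we consider plain terms, by induction on size. An abstraction is typed from its body. Consider $h\,S$, where $h$ is a variable, $\mathtt{fail}$, $\checkmark$ or $\mathtt{run}\,t$. Type the entries of $S$, and $t$ if present, separately; their free variables are disjoint. Then give $h$ a suitable iterated arrow.

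It remains to treat $(\lambda x_1\dots x_j.t)\langle s_1,\dots,s_k\rangle S$. Let $i=\min(j,k)$. By affinity $t\{s_1/x_1,\dots,s_i/x_i\}\,S$ is smaller, so it has a derivation. Type separately the $s_l$ that do not appear in it.

For $l\le i$, give $x_l$ the type of $s_l$. Since $x_l$ occurs at most once, the derivation yields a type $B$ for $t$ that accepts $S$. The lists of types of $\tilde x$ and $\tilde s$ agree on their first $i$ entries.

Being an arrow from a list of length $j$ constrains only the middle children of the first $j$ nodes of the rightmost branch, and the left child of the next node. Hence a single tree is an arrow from both lists to $B$, and it types the redex. ∎

Call a tree type *$h$-deep* if all its leaves have depth at least $h$, and let $D_h$ be the full tree of depth $h$. The rules never inspect $o$, so we may replace $o$ by $D_h$ throughout a derivation. Thus every closed rigid term has an $h$-deep type.

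**Lemma 5.5.** There is $h=h_n$ such that, for all $e\in E_n$ and all $h$-deep $A$ and $B$, $s:A$ implies $e(s):B$.

*Proof.* As $E_n$ is finite, it suffices to find $h$ for each $e$, by induction. The case $e=0$ is clear.

Let $e=(\kappa,\pi,\vec f)$. A sufficiently deep type is an iterated arrow of shape $\kappa$ whose argument types are deep enough for $\vec f$. Give $\vec y$ the argument types of $B$. By induction, $\pi\vec f(\vec y)$ has the argument types of $A$. Finally, $\mathtt{run}$ supplies the result type of $B$. ∎

Put $D=D_{h_n}$ and $U_n=\&(\&\overline D⅋\cdots⅋\&\overline D⅋\bot)$, with $r$ copies of $\&\overline D$. We take $h_n$ large enough for the preceding argument. That argument also shows $F_e\vdash v:\overline A,\ u:U_n$ for *every* $h_n$-deep $A$.

**Theorem 5.6 (Typability).** For every closed $\mathbb M$, $[\![\mathbb M]\!]^n_u\vdash u:U_n$.

*Proof.* In each summand, cut at an $h_n$-deep type of $t$. The rule for $\oplus$ applies because $U_n$ begins with $\&$. ∎

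### 5.3 Operational Correspondence and Success Sensitiveness

**Lemma 5.7.** $\lfloor(\lambda\tilde x.t)\langle\tilde s\rangle\rfloor_u\to^+\lfloor t\langle\!\langle\tilde s/\tilde x\rangle\!\rangle\rfloor_u$.

*Proof.* By (2), while both lists are non-empty, one round creates $x_i{:=}s_i$. If the lists end together, the last round releases the body and $[v\leftrightarrow u]$, and the forwarder is eliminated.

Otherwise (2) cancels $u$, the free variables of the abstraction and of the remaining arguments, and the $x_i$ already received. These $x_i$ in turn cancel the variables of the corresponding $s_i$. ∎

For closed $\mathbb M$, let $\mathbb M^\flat$ replace each summand whose head is a failure by $\mathtt{fail}^\emptyset$, and each summand whose head is $\checkmark$ by $\checkmark$. This plays the role of the source equivalence in the criteria of [16].

Write $\mathbb M\Rightarrow\mathbb N$ if every $\lfloor t\rfloor_v$ with $t\in\mathrm{Rig}(\mathbb M)$ reduces in zero or more steps to some $\lfloor s\rfloor_v$ with $s\in\mathrm{Rig}(\mathbb N)$, and every such $s$ is reached.

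**Lemma 5.8.** If $\mathbb M$ is closed and $\mathbb M\to^*\mathbb N$, then $\mathbb M\Rightarrow\mathbb N^\flat$.

*Proof.* First, $\mathbb M\Rightarrow\mathbb M^\flat$. In a summand changed by $\flat$, start from the outermost unmatched substitution on the spine, or from the head if there is none. Its translation cancels all its free names, possibly beside a $\checkmark$. Each enclosing application or matched substitution adds only boxes on cancelled names, so cancellation propagates outwards.

It remains to show $M^\flat\Rightarrow\mathbb N^\flat$ when a term $M$ becomes $\mathbb N$ by one rule or one axiom of $\equiv_\lambda$. If the head of $M$ is a failure, so is that of every summand of $\mathbb N$, since steps preserve the multiset of free variables. If the head is $\checkmark$, only $\equiv_\lambda$ applies, and it preserves the head.

Otherwise all substitutions on the spine are matched, and we show $M\Rightarrow\mathbb N$.

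- The axioms of $\equiv_\lambda$ become scope laws of $\equiv$.
- For Beta, the rigid versions of the two sides correspond bijectively. Apply Lemma 5.7.
- For Fetch, a rigid version has a head $x_i$, whose translation $x_i.\overline{\mathtt{some}};[x_i\leftrightarrow w]$ is unguarded. Together with $x_i{:=}s_i$ it reduces in two steps to $\lfloor s_i\rfloor_w$. The result translates a rigid version of a summand of $\mathbb N$. Every such version arises: put its fetched subterm back in the list, paired with a fresh head variable.

Finally, $\mathbb N\Rightarrow\mathbb N^\flat$ by the first paragraph. ∎

Call an expression *final* if each summand has a failure or $\checkmark$ as head, or is an abstraction under matched substitutions. Every closed expression reduces to a final one. Indeed, any other summand admits Fetch, or admits Beta after moving substitutions outwards. Both rules decrease the number of abstractions plus variable occurrences in each resulting summand.

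If $\mathbb N$ is final, then $[\![\mathbb N^\flat]\!]^n_u$ is irreducible, because the adapters wait on $u$.

**Theorem 5.9 (Correctness).** For every $n$ and every closed $\mathbb M$, well-formed or not:

1. *Typability:* $[\![\mathbb M]\!]^n_u\vdash u:U_n$.
2. *Completeness:* if $\mathbb M\to^*\mathbb N$, then $[\![\mathbb M]\!]^n_u\to^*[\![\mathbb N^\flat]\!]^n_u$.
3. *Soundness:* if $[\![\mathbb M]\!]^n_u\to^*P$, then $\mathbb M\to^*\mathbb N$ and $P\to^*[\![\mathbb N^\flat]\!]^n_u$ for some $\mathbb N$.
4. *Success sensitiveness:* $\mathbb M{\Downarrow}$ iff $[\![\mathbb M]\!]^n_u{\Downarrow}$.

*Proof.* Item 1 is Theorem 5.6. Item 2 follows from Lemma 5.8 and idempotence of $\oplus$.

For item 3, take a final reduct $\mathbb N$ of $\mathbb M$. Each summand of $[\![\mathbb M]\!]^n_u$ is typed and $\oplus$-free, so it has a unique normal form. By Lemma 5.8 these normal forms are exactly the summands of $[\![\mathbb N^\flat]\!]^n_u$. The process $P$ is a sum of reducts of the original summands, with at least one reduct of each. Normalize them all.

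For item 4, the forward direction follows from item 2. Conversely, an unguarded $\checkmark$ persists under reduction. It therefore occurs in $[\![\mathbb N^\flat]\!]^n_u$ for the final $\mathbb N$ just used, which forces a summand with head $\checkmark$. ∎

## 6 Full Abstraction

### 6.1 Equations

For rigid terms, write $t\doteq s$ if
$$\lfloor t\rfloor_u\mid\mathrm{none}(X\setminus\mathrm{fv}(t))\ \simeq\ \lfloor s\rfloor_u\mid\mathrm{none}(X\setminus\mathrm{fv}(s))$$
for some, equivalently every, finite $X\supseteq\mathrm{fv}(t,s)$.

**Lemma 6.1.** The relation $\doteq$ is a congruence, and $t\doteq t^\circ$. Moreover, for plain terms:

1. $(\lambda\tilde x.t)\langle\tilde s\rangle\doteq t\{\tilde s/\tilde x\}$ when the lengths agree, and normalization preserves $\doteq$.
2. If $t\triangleright s$, then $\mathtt{run}\,t\doteq\mathtt{run}\,s$. If $t$ is stuck, then $\mathtt{run}\,t\doteq\mathtt{fail}$. Also $\mathtt{run}(\checkmark S)\doteq\checkmark$.
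3. $(\nu v)(\lfloor t\rfloor_v\mid\mathrm{Stk}_v(S))\mid\mathrm{none}(w)\simeq\lfloor\mathtt{run}(tS)\rfloor_w$.

*Proof.* Distinguishing whether $\rho x=\mathsf n$ gives two laws:
$$\begin{aligned}
x.\mathtt{some};(P\mid w.\overline{\mathtt{none}})&\simeq(x.\mathtt{some};P)\mid w.\overline{\mathtt{none}},\\
(\nu w)(x.\mathtt{some};P\mid w.\mathtt{some};Q)&\simeq x.\mathtt{some};(\nu w)(P\mid w.\mathtt{some};Q).
\end{aligned}$$
In both, $w\ne x$. In the second, $w\in\mathrm{fn}(P)$ and $x\notin\mathrm{fn}(Q)$. The corresponding laws for the other prefixes are immediate.

By the first law, cancellations of free names move through every constructor, so $\doteq$ is a congruence. Since $\mathtt{fail}^X\doteq\mathtt{fail}$, Lemma 5.7 gives $t\doteq t^\circ$. It also equates redexes of unequal lengths with $\mathtt{fail}$.

By the second law, a box $x{:=}s$ moves to the occurrence of $x$, where two reductions replace that occurrence by $s$. If $x$ does not occur, the box is cancelled. With Lemma 5.7, this proves the equation in item 1.

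Direct reduction of the translations gives
$$\begin{gathered}
h\langle\tilde s\rangle\doteq h\quad\text{and}\quad\mathtt{run}\,h\doteq h\qquad\text{for }h\in\{\mathtt{fail},\checkmark,\mathtt{run}\,t\},\\
\mathtt{run}(\lambda\tilde x.t)\doteq\mathtt{fail}.
\end{gathered}$$
Items 1 and 2 follow.

Item 3 is proved by induction on $S$. The process $\mathrm{Stk}$ for the tail of $S$ is a box. Move it to the forwarder in the translation of the first application, and eliminate that forwarder. ∎

Consequently, for closed plain $t$, the term $\mathtt{run}\,t$ equals $\checkmark$ if $t{\Downarrow}$, and equals $\mathtt{fail}$ otherwise. So $\doteq$ preserves success.

By item 3, the denotation of the summand $(\nu v)(\lfloor t\rfloor_v\mid F_e)$, for $e=(\kappa,\pi,\vec f)$, depends only on the $\doteq$-class of
$$t\cdot e\ :=\ \mathtt{run}\big(t\ \pi\vec f(\vec y^{\,\kappa})\big).$$

**Lemma 6.2.** For closed $\mathbb M$, we have $\mathbb M{\Downarrow}$ iff $t^\circ{\Downarrow}$ for some $t\in\mathrm{Rig}(\mathbb M)$.

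*Proof.* If $\mathbb M{\Downarrow}$, then Lemma 5.8 gives some $t\doteq\checkmark$. Conversely, apply that lemma to a final reduct $\mathbb N$. Each $t$ is equal to $\checkmark$, to $\mathtt{fail}$, or to an abstraction, according to the corresponding summand of $\mathbb N$. Only the first of these succeeds. ∎

### 6.2 The Adapter Absorbs Approximation

The next lemma says that whatever an approximant does behind one adapter, a reordering of the larger term does behind another.

**Lemma 6.3 (Absorption).** Let $p\sqsubseteq t$ be closed, with $t$ pure. For every $e\in E_n^+$ there are $t'\sim t$ and $e'\in E_n^+$ with $p\cdot e\doteq t'\cdot e'$.

*Proof.* Define a preorder on expanders by $0\le e$, and $(\kappa,\pi',\vec f')\le(\kappa,\pi,\vec f)$ when $\vec f'\le\vec f$ slotwise. The set $E_n$ is downward closed. A *guard* $\theta$ maps variables to expanders, and $p\theta$ replaces each free $x$ in $p$ by $\theta(x)(x)$. We prove a statement about open terms:

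> If $p\sqsubseteq t$ with $t$ pure, then for each $\theta$ there are $t'\sim t$ and $\theta'\le\theta$ with $\mathtt{run}(p\theta)\doteq\mathtt{run}(t'\theta')$.

The lemma is the instance $p\ \pi\vec y^{\,\kappa}\sqsubseteq t\ \vec y^{\,\kappa}$ with $\theta(\vec y^{\,\kappa})=\vec f$.

We use induction on the total number of triples in the $\theta(x)$ with $x\in\mathrm{fv}(p)$. Head-reduce $p$. By Lemma 3.3 it cannot reach $\checkmark$.

Suppose first that $p$ gets stuck, or reaches $xS$ where $\theta(x)$ is $0$ or has a shape that is not a prefix of the shape of $S$. Then $\mathtt{run}(p\theta)\doteq\mathtt{fail}$. Take $t'=t$ and $\theta'$ constantly $0$. The term $t\theta'$ is closed and pure, so $\mathtt{run}(t\theta')\doteq\mathtt{fail}$ too.

Otherwise $p\triangleright^*x\,\vec q\,S_1$ and $\theta(x)=(\kappa,\pi,\vec f)$, with $\vec q$ of shape $\kappa$. Then
$$\mathtt{run}(p\theta)\doteq\mathtt{run}\big(x\ \pi\vec f(\vec q\,\theta)\big).\tag{3}$$
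By Lemma 3.3, a reordering of $t$ reduces to $x\,\vec s\,S_2$ with $\vec q\sqsubseteq\vec s$.

Consider a slot $j$ with $f_j=(\kappa_j,\pi_j,\vec g)$. Let $\theta_j$ be $\theta$ updated by $\vec w\mapsto\vec g$, for fresh $\vec w$. Then
$$f_j(q_j\theta)=\lambda\vec w.\,\mathtt{run}\big((q_j\ \pi_j\vec w)\theta_j\big)\qquad\text{and}\qquad q_j\ \pi_j\vec w\sqsubseteq s_j\,\vec w.$$
The measure has decreased, because $x$ does not occur in $q_j$ and $\vec g$ is a proper part of $\theta(x)$. The hypothesis gives a reordering $s_j'\,\pi_j'\vec w$ and a guard $\theta_j'\le\theta_j$. Putting $f_j'=(\kappa_j,\pi_j',\theta_j'(\vec w))\le f_j$, we obtain
$$f_j(q_j\theta)\doteq f_j'(s_j'\theta_j').$$
If $f_j=0$, take $f_j'=0$, $s_j'=s_j$ and $\theta_j'=\theta$.

By affinity, the sets $\mathrm{fv}(s_j)$ are disjoint and omit $x$. So we may define $\theta'$ to be $\theta_j'$ on $\mathrm{fv}(s_j)$, to be $(\kappa,\pi,\vec f')$ at $x$, and to be $0$ elsewhere. By Lemma 3.1, some $t'\sim t$ reduces to $x\,\vec s\,'S_2$. Comparing (3) with the same equation for $t'$ and $\theta'$ completes the proof. ∎

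### 6.3 The Main Result

**Theorem 6.4 (Full abstraction).** Let $\mathbb M$ and $\mathbb N$ be closed pure expressions of size at most $m$, and let $n>2m$. The following are equivalent:

1. $\mathbb M\lesssim\mathbb N$;
2. for every $p\in\mathrm{NF}(\mathbb M)$ there is $t\in\mathrm{NF}(\mathbb N)$ with $p\sqsubseteq t$;
3. $\mathcal D([\![\mathbb M]\!]^n_u)\subseteq\mathcal D([\![\mathbb N]\!]^n_u)$;
4. $[\![\mathbb M]\!]^n_u\lesssim_\pi[\![\mathbb N]\!]^n_u$.

In particular, $\lesssim$ is decidable on closed pure expressions.

*Proof.* By Lemmas 6.1 and 6.2, $C[\mathbb M]{\Downarrow}$ holds iff $c[p]{\Downarrow}$ for some $p\in\mathrm{NF}(\mathbb M)$ and some plain rigid version $c$ of $C$. Item 2 holds automatically for void $p$. For non-void $p$, let $T$ and $e=(\kappa,\mathrm{id},\vec f)$ be given by Proposition 3.5. Note that $e\in E_n^+$.

(2 ⇒ 1) If $c[p]{\Downarrow}$ and $p\sqsubseteq t$, then $c[p]\sqsubseteq c[t]$. By Lemma 3.3 some reordering $c'[t']$ succeeds, and $t'\in\mathrm{NF}(\mathbb N)$ by Lemma 3.1.

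(1 ⇒ 2) Let $C$ apply its hole to the bags of Proposition 3.5(a). We have $e(p)T{\Downarrow}$, and $e(p)T\sqsubseteq pT$ by (1). So Lemma 3.3 gives $C[\mathbb M]{\Downarrow}$, and hence $C[\mathbb N]{\Downarrow}$. Thus a reordering of $tT$ succeeds for some $t\in\mathrm{NF}(\mathbb N)$. Proposition 3.5(c) gives $p\sqsubseteq t$.

(2 ⇒ 3) By Lemmas 6.1, 6.3 and 3.1, each summand of $[\![\mathbb M]\!]^n_u$ has the denotation of some summand of $[\![\mathbb N]\!]^n_u$.

(3 ⇒ 4) This is Lemma 4.2.

(4 ⇒ 2) Let $s_1,\dots,s_r$ assign the entries of $\vec f(T)$ to $\vec y^{\,\kappa}$, and $\mathtt{fail}$ to all other $y_i$. By Proposition 5.4 and Lemma 5.5, each $s_i$ has type $D$. Hence
$$O=u.\mathtt{some};\overline u(y_1).\big(y_1{:=}s_1\mid\cdots\overline u(y_r).(y_r{:=}s_r\mid u.\overline{\mathtt{close}})\cdots\big)$$
satisfies $O\vdash u:\overline{U_n}$. By Lemmas 4.2 and 6.1, the summand indexed by $(t,e')$ succeeds against $O$ iff $(t^\circ\cdot e')\{\tilde s/\tilde y\}\doteq\checkmark$.

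An expander $g$ with only identity permutations satisfies $g(g(s))\doteq g(s)$, by induction on $g$ and Lemma 6.1. Therefore
$$(p\cdot e)\{\tilde s/\tilde y\}=\mathtt{run}\big(p\ \vec f(\vec f(T))\big)\doteq\mathtt{run}\big(p\ \vec f(T)\big)\doteq\mathtt{run}(e(p)\,T)\doteq\checkmark .$$
So $[\![\mathbb M]\!]^n_u$ succeeds against $O$, and hence so does $[\![\mathbb N]\!]^n_u$.

Choose $t\in\mathrm{NF}(\mathbb N)$ and $e'=(\kappa',\pi,\vec g)$ witnessing this. Then $\kappa'=\kappa$, since otherwise the substituted term contains no $\checkmark$. Thus $t\ \pi\vec g(\vec f(T))$ succeeds, and by (1) it lies below $tT$. Lemma 3.3 and Proposition 3.5(c) give $p\sqsubseteq t$.

Finally, item 2 is a finite check. ∎

**Remark (Open expressions).** Suppose all summands of $\mathbb M$ and $\mathbb N$ have the same multiset of free variables, over $x_1,\dots,x_k$. Let $B_i$ contain one copy of $x_i$ for each occurrence. In any closing context, $\mathbb M$ and $(\lambda x_1\cdots\lambda x_k.\mathbb M)B_1\cdots B_k$ have the same rigid versions up to $\doteq$. Comparing $\mathbb M$ and $\mathbb N$ in all closing contexts therefore amounts to comparing their $\lambda$-closures, to which Theorem 6.4 applies.

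### 6.4 Two Negative Results

**Proposition 6.5.** The encoding of [16] is not fully abstract for success testing, whether source contexts are arbitrary or required to be well-formed.

*Proof.* The terms $\lambda x.\mathtt{fail}^\emptyset$ and $\mathtt{fail}^\emptyset$ are both well-formed at type $\omega\to\mathbf{unit}$. Their normal forms are void, so by Theorem 6.4 no source context separates them.

In [16] they are translated as $u.\overline{\mathtt{some}};P$, for some $P$, and as $u.\overline{\mathtt{none}}$, at a type $\&A$. Every session type has a $\checkmark$-free inhabitant, by induction on types, so choose such a $Z\vdash u:\overline A$. The observer $u.\mathtt{some};(\checkmark\mid Z)$ succeeds against the first process only. ∎

**Proposition 6.6.** For no session type $A$ is there a fully abstract translation of all closed pure terms into processes with typing $u:A$.

*Proof.* Lemma 4.2 and its proof remain valid when each name ranges only over the points that fit its type. There are finitely many such points. Hence processes with typing $u:A$ fall into finitely many contextual equivalence classes.

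On the other hand, the terms $K_j=\lambda x_1\cdots\lambda x_j.\lambda y.y$ are pairwise inequivalent. Among them, only $K_j$ succeeds when applied to $j$ empty bags followed by $⟅\checkmark⟆$. ∎

### 6.5 Compositionality

The translation $\lfloor\cdot\rfloor$ is homomorphic, but $[\![\cdot]\!]^n$ gathers all choices at top level. They can also be made locally. For $l\ge n$, let $\lceil\cdot\rceil^l$ agree with $\lfloor\cdot\rfloor$ on variables and failures, and put
$$\lceil\lambda\tilde x.t\rceil^l=\bigoplus_{\pi,e}\lfloor e(\lambda(\pi\tilde x).t)\rfloor,\qquad\lceil t\langle\tilde s\rangle\rceil^l=\bigoplus_{\pi,e}\lfloor e(t)\langle\pi\tilde s\rangle\rfloor,$$
$$\lceil t\langle\!\langle\tilde s/\tilde x\rangle\!\rangle\rceil^l=\bigoplus_{\pi,\pi'}\lfloor t\langle\!\langle\pi\tilde s/\pi'\tilde x\rangle\!\rangle\rfloor .$$
Here $e$ ranges over $E_l^+$. On the right, the subterms $t$ and $\tilde s$ are translated recursively by $\lceil\cdot\rceil^l$. A pure source term is translated through any one of its rigid versions, and $+$ becomes $\oplus$.

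**Proposition 6.7.** For closed pure $\mathbb M$, the process $\bigoplus_{e\in E_n^+}(\nu v)(\lceil\mathbb M\rceil^l_v\mid F_e)$ has typing $u:U_n$. For all sufficiently large $l$ it has the denotation of $[\![\mathbb M]\!]^n_u$, and so can replace it in Theorem 6.4.

*Proof.* Take $h\ge h_l,h_n$ and give every variable and subterm the type $D_h$. Lemma 5.5 converts between $D_h$ and the required $h$-deep arrows. All free names have $\&$-types, so the local sums are typed.

The denotation is the union of those of the summands built from terms $\hat t$. Here $t\in\mathrm{Rig}(\mathbb M)$, and $\hat t$ wraps the indicated subterms of $t$ in expanders from $E_l^+$. By (1), $\hat t^\circ\sqsubseteq t^\circ$, so Lemma 6.3 gives one inclusion.

For the converse, let $p$ be pure, with finitely many *marks* on its subterms (possibly several on one), and let $\theta$ be a guard. We claim that the marks can be replaced by non-zero expanders so that the result $\hat p$ satisfies $\mathtt{run}(\hat p\theta)\doteq\mathtt{run}(p\theta)$. We use lexicographic induction on the measure of Lemma 6.3, the size of $p$, and the number of marks on its spine. Marks that get discarded receive arbitrary non-zero expanders.

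- Suppose $p=s\,S$, where $s$ carries the outermost mark on the spine. Give that mark an expander $e=(\kappa,\mathrm{id},\vec f)$, where $\kappa$ is the shape of $S$. Since $\mathtt{run}(e(s)S)\doteq\mathtt{run}(s\,\vec f(S))$, the mark moves to the entries of $S$, and the hypothesis supplies $\vec f$.
- If the spine is unmarked and $p$ has a head step, take it on both sides. If $p$ is stuck, both sides equal $\mathtt{fail}$.
- If the spine is unmarked and $p=xS$, then both sides equal $\mathtt{fail}$, or both have the form (3). In the latter case, apply the hypothesis to each $q_j\,\pi_j\vec w$ with the guard $\theta_j$, as in Lemma 6.3.

Apply the claim to $t^\circ\,\pi\vec y^{\,\kappa}$ with guard $\vec f$, for each of the finitely many summands of $[\![\mathbb M]\!]^n_u$. For large $l$, all the expanders obtained lie in $E_l^+$. ∎

## 7 Related Work

**Functions as processes.** The closest work is [16], from which we take the calculi, the correctness criteria (based on [7]), and the translations of variables, failures and linear substitutions. Its successors treat unrestricted resources [17] and non-confluent choice [9, 10]. Boudol and Laneve [3] relate multiplicities to the untyped $\pi$-calculus. Toninho and Yoshida [19] give fully abstract encodings between deterministic typed functions and sessions. Sakayori and Sangiorgi [18] study how the choice of forwarders determines the equality induced on $\lambda$-terms.

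**Resource calculi.** Replacing bags by lists up to permutation is an established technique [20, 14], and the typability of affine terms is due to Hindley [11]. Proposition 3.5 is a Böhm-out argument. Its nearest predecessors are the separation theorem of Manzonetto and Pagani [12] and the full abstraction results of Bucciarelli, Carraro, Ehrhard and Manzonetto [4] for a relational model. Our $\mathtt{run}$ resembles the test operators of [4], and our expanders produce terms akin to the $\eta$-long resource terms of [2]. What our proof needs in addition is a test that survives a bounded typed adapter, together with the absorption lemma.

**Full abstraction.** Protecting translated code with a wrapper is familiar from secure compilation [6]. Gorla and Nestmann [8] argue that full abstraction alone says little about an encoding. Here it holds for a translation that also has typability and operational correspondence.

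## 8 Concluding Remarks

Intersection types are not needed to obtain well-typed sessions from $\lambda^{↯}_\oplus$: the linearity of resources suffices. With a bounded adapter, typed process contexts distinguish exactly the expressions that source contexts distinguish.

Some questions remain. Our source preorder ranges over all contexts, as suits the full calculus; we do not characterize the preorder induced by well-formed contexts alone. The homomorphic variant agrees with the main encoding in denotation, and we do not claim that it mimics reductions syntactically. Finally, the adapters are very large, and we have not considered unrestricted resources.
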